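\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\setZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{Conj}{Conjecture}
\newtheorem{K}[Th]{Problem}

\begin{document}

\title{Signed primes as a sum of many sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the prime-tuple hypothesis, the signed primes with $|p|\geq k^2+k-1$ form a direct sum of $k$ infinite sets, for every $k\geq2$. Unconditionally, the order $k^2$ of this threshold cannot be lowered, and for three summands the value $11$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Ostmann conjectured that no finite change turns the set $P$ of positive primes into a sumset. (Summands in such a decomposition are always required to have at least two elements.) For three summands this was proved by Elsholtz \cite{E}; see Leonetti \cite{Le} for a quantitative form. A proof for two summands is announced in a recent preprint of OpenAI \cite{O}.

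The set $P^\pm=P\cup(-P)$ of signed primes behaves differently. Ruzsa \cite{R} deduced from the prime-tuple hypothesis that the signed primes with $|p|\geq5$ are the sum of two infinite sets, with unique representation. Bienvenu \cite{B} found a similar two-term decomposition for random symmetric sets. Under the same hypothesis $P$ \emph{contains} sums of any number of infinite sets (Granville \cite{G}).

We show that Ruzsa's theorem holds with any number of summands, and we find the order of magnitude of the primes that must be left out.

\begin{Th}\label{main}
Assume the prime-tuple hypothesis. Let $k\geq2$ and $y\geq k^2+k-1$. There are infinite sets $A_1,\dots,A_k\subset\setZ$ such that
\[ A_1+\dots+A_k=\{p\in P^\pm: |p|\geq y\}, \]
and each of these primes has a unique representation $a_1+\dots+a_k$, $a_i\in A_i$. The elements of $A_1,\dots,A_{k-1}$ can be taken positive and those of $A_k$ negative.
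\end{Th}

Ruzsa's theorem is the case $k=2$, $y=5$. The converse needs no hypothesis and no uniqueness.

\begin{Th}\label{converse}
Let $k\geq2$, and let $A_1,\dots,A_k\subset\setZ$ have at least two elements each. Suppose that $A_1+\dots+A_k$ differs from $P^\pm$ in finitely many elements. If $p\in P$ divides an element of this sum, then
\[ p>10^{-10}k^2 . \]
Moreover $p\geq2k+1$, and $p\geq11$ if $k=3$.
\end{Th}

Thus, under the hypothesis, the largest number of summands into which $\{p\in P^\pm:|p|\geq y\}$ can be decomposed has the exact order $\sqrt y$. For $k=3$, Theorem \ref{main} with $y=11$ omits just $\pm2,\pm3,\pm5,\pm7$, and each of these has to be omitted.

We write $[k]=\{1,\dots,k\}$. Intervals consist of integers, $hB$ is the $h$-fold sumset of $B$, and $g\cdot B$ is its dilate by $g$. Primes used as moduli are positive.

\section{The prime-tuple hypothesis}

We need the same special case of Dickson's conjecture as \cite{R}.

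\begin{Conj}[Prime-tuple hypothesis]
Let $Q\geq1$, $t$ and $d_1,\dots,d_h$ be integers. Suppose that every $t+d_i$ is coprime to $Q$, and that the $d_i$ miss a residue class modulo each prime $q\nmid Q$. Then there are arbitrarily large $x\equiv t\pmod Q$ for which $x+d_1,\dots,x+d_h$ are all prime.
\end{Conj}

\section{The plan}

The scheme of the construction is Ruzsa's. To represent a new prime $r$, we add an element $x_i$ to each $A_i$, with $x_1+\dots+x_k=r$. The sums that mix old and new elements must be prime. To keep this possible, we prescribe the residues of the $A_i$ modulo more and more primes $q$.

The difficulty is to find these residues. Every nonzero class must remain available for ever, while the zero class is to be hit just twice, by $q$ and $-q$. We achieve this for $q>k^2+k$ by placing a $k\times k$ square in $\setZ_q$. One diagonal serves the primes other than $\pm q$, and the two remaining corners serve $\pm q$.

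For Theorem \ref{converse} we extract a similar configuration modulo $p$ from any decomposition. If $k$ is much larger than $\sqrt p$, a dilation turns most of its members into sets of small positive integers. Their sum is then so regular that some nonzero class cannot be represented.

\section{Prime-compatible systems of residues}

Fix $k\geq2$, and put $m=k-1$ and $p_0=k^2+k-1$. (The number $p_0$ need not be prime.)

\begin{Def}
Let $q$ be a prime. A \emph{system} modulo $q$ is a list of sets $W_1,\dots,W_k\subset\setZ_q$, and its \emph{vectors} are the elements of $W_1\times\dots\times W_k$. A vector is \emph{null} if the sum of its coordinates is $0$. Two vectors \emph{meet} if they agree in some coordinate. A vector is \emph{free} if it meets no null vector other than itself. The system is \emph{prime-compatible} if every nonzero residue is the sum of the coordinates of a free vector.
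\end{Def}

For $k=2$ this says that $W_1,-W_2$ is a prime-compatible pair in the sense of \cite{R}. These notions are preserved if we permute the sets, multiply them by a common nonzero factor, or translate them by residues with sum $0$.

\begin{Lemma}\label{local}
Let $q$ be a prime.

(a) If $q=p_0$, there is a prime-compatible system with $0\in W_i$ for all $i$.

(b) If $q>p_0$ and $t_0\in\setZ_q^*$, there is a prime-compatible system with two free null vectors, in which $(0,\dots,0,t_0)$ and $(0,\dots,0,-t_0)$ are also free vectors.

(c) Let $O_1,\dots,O_k\subset\setZ_q$ have at most $n$ elements each, and let $q>(n+4)^{2k}$. There is a prime-compatible system with $O_i\subset W_i$ that has two free null vectors whose $i$th coordinates lie outside $O_i$ for every $i$.
\end{Lemma}

\begin{proof}
In each case we specify sets $W_1,\dots,W_m$ with two common elements $u,v$, and a further set $Z$. We then put
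\[ S=m\{u,v\},\qquad T=W_1+\dots+W_m,\qquad W_k=Z\cup(\setZ_q\setminus(-T)). \]
Neither $u$ nor $v$ will occur among the first $m$ coordinates of a null vector. Hence all vectors in $\{u,v\}^m\times(\setZ_q\setminus(-T))$ are free. The system is then prime-compatible provided that
\begin{equation}\label{rigid}
S-t\not\subset T\quad\text{for all }t\in\setZ_q^*;
\end{equation}
indeed, we can take $s\in S$ with $s-t\notin T$ and use $t-s$ as the last coordinate.

(a): Take $W_i=\{0,1,k+2\}$ for $i\leq m$, $u=1$, $v=k+2$ and $Z=\{0\}$. As $m(k+2)=q-1$, the only null vector is the zero vector. The set $T$ consists of the numbers $a+(k+2)b$ with $a,b\geq0$, $a+b\leq m$. If $a\geq1$, adding $v-u=k+1$ changes $(a,b)$ into $(a-1,b+1)$. If $a=0$, it leads out of $T$ (for $b=m$ the result is the residue $k$). So a $k$-term progression of difference $v-u$ in $T$ must start at $(m,0)$, as $S$ does. This gives \eqref{rigid}.

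(b): Since $p_0+1$ is even, $q\geq p_0+2$. Write $2c=m(k+2)=p_0-1$. Take $W_i=\{0,1,k+1,k+2\}$ for $i\leq m$, $u=1$, $v=k+1$ and $Z=\{0,-2c\}$. Then
\[ T=\{a+(k+1)b:0\leq a,b\leq m\} \]
consists of the integers of $[0,2c]$ that are not congruent to $-1$ modulo $k+1$. The only null vectors are $(0,\dots,0)$ and $(k+2,\dots,k+2,-2c)$, and they do not meet.

Adding $v-u=k$ to the element $(a,b)$ of $T$ has the following effect:

--- if $a=0$, we leave $T$;

--- if $a\geq1$ and $b<m$, we get $(a-1,b+1)$;

--- if $a\geq1$ and $b=m$, we get $a+p_0$, which modulo $q$ is either outside $T$ or equal to $(a',0)$ with $a'=a-(q-p_0)\leq a-2$.

\noindent
So if $m$ consecutive steps stay in $T$, they are all of the second kind and start at $(m,0)$. This gives \eqref{rigid}.

Next we find two free vectors that differ in just one coordinate and have opposite nonzero sums. If $k$ is odd, then $c\in S$ and $-1,2c+1\notin T$. The last coordinates $1$ and $-2c-1$ give the sums $\pm(c+1)$. If $k$ is even, then $c\equiv-1\pmod{k+1}$, so $c\notin T$, while $c\pm k/2$ are consecutive terms of $S$. The last coordinate $-c$ gives the sums $\pm k/2$. A permutation, a dilation and a translation carry these two vectors into $(0,\dots,0,\pm t_0)$.

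(c): Take $W_i=O_i\cup\{u,v,\alpha,\beta\}$ for $i\leq m$ and $Z=O_k\cup\{-m\alpha,-m\beta\}$, regarding $u,v,\alpha,\beta$ at first as variables. Consider the following linear equations, where $w_i,w_i'\in W_i$ and $z\in Z$:
\begin{enumerate}
\item those saying that two variables are equal, that a variable equals an element of $O_1\cup\dots\cup O_m$, or that $-m\alpha$ or $-m\beta$ equals an element of $O_k$;
\item $w_1+\dots+w_m+z=0$;
\item $(w_1+\dots+w_m)-(w_1'+\dots+w_m')=mu-mv$.
\end{enumerate}
Their number is at most $6+4nk+(n+4)^k+(n+4)^{2m}<q$. An equation that is not an identity holds for at most a proportion $1/q$ of the points of $\setZ_q^4$. Hence we can fix values of the variables for which only the identities hold.

As $q>2m$, the coefficients of the variables in an identity can be compared as integers. By (2), the null vectors outside $O_1\times\dots\times O_k$ are just $(\alpha,\dots,\alpha,-m\alpha)$ and $(\beta,\dots,\beta,-m\beta)$. By (1), these two are free and avoid the $O_i$, and $u,v$ are not among the first $m$ coordinates of any null vector. Finally, if $mu-t=\sum w_i$ and $mv-t=\sum w_i'$, then (3) is an identity. This forces $w_i=u$ for all $i$, hence $t=0$.
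\end{proof}

\section{The construction}

Here we prove Theorem \ref{main}. Let $R=\{r\in P^\pm:|r|\geq y\}$ and $K_n=(n+5)^{2k}$. At stage $n\geq2$ we shall have sets $A_1,\dots,A_k$ of at most $n$ integers each, and a prime-compatible system $W^q$ for every prime $q\leq K_n$, such that:

(i) the sums $a_1+\dots+a_k$, $a_i\in A_i$, are distinct elements of $R$;

(ii) the residues of $A_i$ modulo $q$ lie in $W_i^q$;

(iii) for each $r\in R$ with $|r|\leq K_n$ that is not yet represented, a free null vector of $W^{|r|}$ is reserved. For no $i$ is its $i$th coordinate the residue of an element of $A_i$, and the vectors reserved for $r$ and $-r$ are different.

A system, once chosen, is never changed.

If $p_0\in R$, we start with $A_1=\dots=A_m=\{0\}$ and $A_k=\{p_0,-p_0\}$. Otherwise we start with empty sets. For $q<p_0$ we use the \emph{trivial system} $\{0\},\dots,\{0\},\setZ_q^*$, which has no null vector. For $p_0\leq q\leq K_2$ we use parts (a) and (b) of Lemma \ref{local}, with $t_0=p_0$. This gives stage $2$.

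Suppose that stage $n$ has been reached, and let $r$ be an unrepresented element of $R$ of least absolute value. For each prime $q\leq K_n$ choose a free vector $\xi^q$ of $W^q$ whose sum is $r$ modulo $q$; if $q=|r|$, take the one reserved for $r$. We shall add to each $A_i$ an integer $x_i$, where
\begin{equation}\label{cong}
x_1+\dots+x_k=r,\qquad x_i\equiv\xi_i^q\pmod q\quad(q\leq K_n).
\end{equation}
Here $x_k$ is determined by $x_1,\dots,x_m$, and its congruences follow from theirs. Besides $r$, the new sums are the \emph{mixed sums}
\[ \sum_{i\in I}x_i+\sum_{i\notin I}a_i,\qquad \emptyset\neq I\subsetneq[k],\quad a_i\in A_i . \]
There are fewer than $(n+1)^k<K_n$ of them.

Under \eqref{cong}, no mixed sum is divisible by a prime $q\leq K_n$. Indeed, its terms form a vector of $W^q$ that meets $\xi^q$. If this vector were null, it would equal $\xi^q$. Then $q=|r|$, and any index $i\notin I$ would contradict (iii).

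After eliminating $x_k$, a mixed sum takes the form
\[ \pm\Bigl(\sum_{i\in J}x_i+d\Bigr),\qquad\emptyset\neq J\subset[m], \]
with $d$ independent of the $x_i$. If $k\notin I$, the sign is $+$ and $J=I$. Otherwise the sign is $-$ and $J=[k]\setminus I$.

We choose $x_1,\dots,x_m$ in turn. When $x_j$ is to be chosen, the mixed sums with $\max J=j$ have the form $\pm(x_j+d')$ with known $d'$. Apply the hypothesis with $Q=\prod_{q\leq K_n}q$ and the class prescribed for $x_j$ in \eqref{cong}. Coprimality to $Q$ was just checked, and the $d'$ are too few to fill all classes modulo a larger prime. So there are arbitrarily large $x_j$ that make all these sums signed primes.

Take $x_1$ large, and each $x_j$ large compared with its predecessors. Then $x_i\notin A_i$ and $x_k<0$, and in absolute value the mixed sums exceed $r$ and all earlier sums. In particular they lie in $R$. Mixed sums with different $I$ are different, since $J$ and the sign determine $I$. Those with the same $I$ are different by (i). Thus (i) survives the addition of the $x_i$, and clearly so does (ii). Property (iii) survives because the free vector $\xi^q$ does not meet a null vector reserved for another prime.

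To complete stage $n+1$, apply Lemma \ref{local}(c) to each prime $K_n<q\leq K_{n+1}$. For $O_i$ we take the residues of the enlarged $A_i$, of which there are at most $n+1$.

The unions of the sets over all stages are infinite, and they represent each element of $R$ exactly once and nothing else. The first $m$ of them consist of nonnegative integers, and the last is bounded above by $p_0$. Translating the first $m$ by $p_0+1$ and the last by $-m(p_0+1)$ gives the stated signs. \qed

\section{The obstruction}

We turn to Theorem \ref{converse}. Given sets $U_1,\dots,U_k$ and $J\subset[k]$, write
\[ S_J=\sum_{i\in J}U_i,\qquad T_J=\sum_{i\in J}(U_i\cup\{0\}). \]

\begin{Def}
Sets $U_1,\dots,U_k\subset\setZ_p$ form a \emph{$k$-splitting} modulo $p$ if $S_{[k]}=\setZ_p^*$ and $0\notin S_J$ for every nonempty $J$.
\end{Def}

\begin{Lemma}\label{split}
Under the assumptions of Theorem \ref{converse} there is a $k$-splitting modulo $p$.
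\end{Lemma}

\begin{proof}
Let $A=A_1+\dots+A_k$, and suppose $p\mid x_1+\dots+x_k$ with $x_i\in A_i$. Let $U_i$ be the set of classes modulo $p$ that contain infinitely many elements of $A_i-x_i$. If $0\in S_J$ for a nonempty $J$, then, keeping $x_i$ for $i\notin J$, we get infinitely many multiples of $p$ in $A$. This is impossible.

Call $a\in A_i$ exceptional if the class of $a-x_i$ is not in $U_i$. There are finitely many exceptional elements. Fix one, and another element $a'$ of the same $A_i$. If $n$ has a representation that uses $a$, then $n$ and $n+a'-a$ both lie in $A$. By Brun's bound for prime pairs there are $O(x/\log^2x)$ such $n\in[1,x]$. Each nonzero class modulo $p$ contains $\gg x/\log x$ primes up to $x$, hence an element of $A$ represented without exceptional elements. Therefore $S_{[k]}\supset\setZ_p^*$.
\end{proof}

From now on $U_1,\dots,U_k$ is a $k$-splitting modulo $p$. For $J\neq[k]$ we have $0\notin T_J+S_{[k]\setminus J}$, while $0\in(S_J-t)+S_{[k]\setminus J}$ for every $t\neq0$. Consequently
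\begin{equation}\label{noshift}
S_J-t\not\subset T_J\qquad(J\neq[k],\ t\in\setZ_p^*).
\end{equation}
In particular $U_i$ is never of the form $\{u\}$ or $\{u,2u\}$, as we see by taking $J=\{i\}$ and $t=u$.

So $|U_i|\geq2$. The Cauchy--Davenport inequality $|X+Y|\geq\min(p,|X|+|Y|-1)$ now gives
\[ p-1\geq|T_{[k-1]}+U_k|\geq2k. \]
If $k=3$ and $p=7$, equality holds, whence $|U_i|=2$ and $|T_{[2]}|=5$. Vosper's theorem \cite[Chapter 5]{TV} states that sets $X,Y\subset\setZ_p$ with at least two elements and $|X+Y|=|X|+|Y|-1\leq p-2$ are progressions with the same difference. Thus $U_1\cup\{0\}$ and $U_2\cup\{0\}$ are three-term progressions with a common difference $\delta$, and $0$ cannot be an end term. Then $U_1=U_2=\{\delta,-\delta\}$ and $0\in S_{[2]}$, a contradiction.

This proves the last sentence of Theorem \ref{converse}. The quadratic bound takes the next two sections.

\section{Small residues}

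\begin{Lemma}\label{growth}
Let $0\in B=-B\subset\setZ_p$ and let $j$ be a positive integer. If $B\not\subset g\cdot[-j,j]$ for every $g\in\setZ_p^*$, then $|9jB|\geq\min(p,j^2)$.
\end{Lemma}

\begin{proof}
Assume that $|9jB|<\min(p,j^2)$. Suppose we have
\begin{equation}\label{prog}
g\cdot[-\ell,\ell]\subset hB,\qquad g\neq0,\quad\ell\geq j,\quad h\leq7j,
\end{equation}
with $\ell$ real. This holds initially with $h=\ell=j$ and any nonzero $g\in B$. By our assumption, \eqref{prog} implies $2\ell<\min(p,j^2)$.

Take $b\in B\setminus g\cdot[-j,j]$. The sets $ib+g\cdot[0,\ell/2]$, $0\leq i\leq2j^2/\ell$, lie in $9jB$ and their sizes add up to more than $j^2$. So two of them intersect, which gives $sb=rg$ with integers
\[ 1\leq s\leq2j^2/\ell<p,\qquad |r|\leq\ell/2 . \]
We may suppose that $r$ and $s$ are coprime.

If $s\geq2$, every integer of absolute value at most $3\ell/2$ can be written as $xs+zr$ with $|z|\leq s/2$, and then $|x|\leq\ell$. Multiplying by $g/s$ turns it into $xg+zb$. If $s=1$, then $j<|r|\leq\ell/2$, and every such integer is $x+zr$ with $|x|\leq\ell$ and $|z|\leq\lceil\ell/(2|r|)\rceil\leq\ell/j$.

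In both cases we can replace $g$ by $g/s$ and $\ell$ by $3\ell/2$, while $h$ grows by at most $j^2/\ell+\ell/j$. Summed over all $\ell=(3/2)^ij<j^2$, these increments are at most $3j+3j$. Hence $h\leq7j$ persists and the process never stops. This contradicts $2\ell<j^2$.
\end{proof}

The next lemma is akin to the structure theorems for zero-sum-free sets and sequences in \cite{SV,NV}. The use of the function $\lambda$ goes back to Erd\H os and Heilbronn \cite{EH}.

\begin{Lemma}\label{flat}
Let $L=\lceil\sqrt p\,\rceil$. There is a $g\in\setZ_p^*$ such that $U_i\subset g\cdot[-L,L]$ for all but at most $200L$ indices $i$.
\end{Lemma}

\begin{proof}
Suppose not. Starting from $X=\{0\}$, we repeatedly replace $X$ by $X+\{0,u\}$, where $u\in U_i$ and the index $i$ has not been used before.

Assume that $|X|<p/2$ and that at most $200L$ indices have been used. Let $B$ consist of $0$ and the elements of all unused sets $\pm U_i$. Put $j=\lfloor\sqrt{2|X|}\rfloor+1\leq L$. Lemma \ref{growth} gives $|9jB|>2|X|$.

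The function $\lambda(z)=|(X+z)\setminus X|$ is even and subadditive. Since $\sum_z|X\cap(X+z)|=|X|^2$, at most $2|X|$ residues have $\lambda(z)\leq|X|/2$. So $\lambda(z)>|X|/2$ for some $z\in9jB$, and some element $u$ of an unused $U_i$ satisfies
\[ \lambda(u)\geq\frac{|X|}{18j}\geq\frac{\sqrt{|X|}}{44}. \]
This $u$ increases $\sqrt{|X|}$ by at least $1/90$. As $p$ is odd, we reach $|X|>p/2$ within $90L$ steps.

With at most $90L$ further indices we build a second such set $X'$, and then $X+X'=\setZ_p$. An unused index $i$ remains. For $u\in U_i$ the relation $-u\in X+X'$ shows that $0\in S_J$ for some nonempty $J$, a contradiction.
\end{proof}

\section{Small integers}

The subset sums of $CL$ integers from $[1,L]$ contain a progression of length $L$ if $C$ is large (Szemer\'edi and Vu \cite{SV}). We need a version that says where the progression starts. The counting of residue classes in the proof is in the spirit of Lev \cite{Lev}. We also use Kneser's theorem \cite[Chapter 5]{TV}: if $\Gamma$ is the stabilizer of $Y+G$ in a finite abelian group, then $|Y+G|\geq|Y+\Gamma|+|G+\Gamma|-|\Gamma|$.

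\begin{Lemma}\label{ap}
For any sequence of $12000L$ integers from $[1,L]$ there are $g,d\in[1,L]$, $g\mid d$, with the following properties. At least $6000L$ terms are divisible by $g$. The value $d$ occurs $\mu\geq4g$ times. After removing any fewer than $g$ terms, the subset sums of the rest contain $L+1$ consecutive multiples of $g$, the least of which is at most $\mu d/2$.
\end{Lemma}

\begin{proof}
We first prune the sequence. Let $\Delta$ be the maximum and $g$ the greatest common divisor of the current terms, and put $N=\Delta/g$. Call a term \emph{large} if it exceeds $\Delta/2$. Repeat the following operations as long as possible:

--- if fewer than $1000\Delta$ terms are large, delete them;

--- if, for some prime $q$, fewer than $1000(N+g)$ terms are not divisible by $qg$, delete them.

\noindent
The first operation at least halves $\Delta$, and the second at least doubles $g$, while $N\leq L/g$ and $g\leq L$. Summing three geometric series, we see that at most $6000L$ terms are deleted.

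Now let $\Delta,g,N$ denote the final values. Let $d$ be the most frequent large value and $\mu$ its multiplicity. Then $\mu\geq1000\Delta/N=1000g$.

Remove any fewer than $g$ terms and divide the surviving ones by $g$. We get at least $1000L$ terms in $[1,N]$. At least $1000N$ of them are large (now meaning $>N/2$), and for each prime $q\leq N$ at least $1000N$ are not divisible by $q$. These are at most $N+1$ collections of terms.

Distribute the terms at random into four parts. By Chebyshev's inequality, a given part receives less than an eighth of a given collection with probability at most $12/(1000N)$. So we can arrange that each part has at least $125L$ terms, $125N$ large terms, and $125N$ terms not divisible by $q$ for each prime $q\leq N$.

Put
\[ r=\lceil32N/\mu\rceil\leq N,\qquad h=\lceil2N/r\rceil\leq3N/r,\qquad H=\lfloor4N^2/r\rfloor. \]
Let $X\subset[0,H]$ be the set of sums of at most $4N/r$ terms of the first part. We claim that $X$ meets every class modulo every $\nu\leq N$. Passing to a multiple of $\nu$, we may assume $N/2<\nu\leq N$.

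Select from the first part $h$ disjoint batches, each consisting of $r$ large terms with distinct values. This is possible, because more than $32N>(r-1)\mu$ large terms are always left. A batch together with $0$ gives a set $G\subset\setZ_\nu$ with $|G|\geq r$. Let $Y\subset\setZ_\nu$ be nonempty. Either the stabilizer $\Gamma$ of $Y+G$ contains $G$, or $|G+\Gamma|\geq2|\Gamma|$ and Kneser's theorem gives $|Y+G|\geq|Y|+r/2$. As we add up the $h$ sets $G$, the second alternative cannot occur every time. So their sum is a union of cosets of a subgroup with at least $r$ elements.

If such a union is not all of $\setZ_\nu$, its stabilizer lies in $q\cdot\setZ_\nu$ for some prime $q\mid\nu$. Adding $\{0,e\}$, where $e$ is an unused term not divisible by $q$, then gains a coset. At most $N/r$ such steps are needed, so suitable terms never run out. Since $h+N/r\leq4N/r$, the claim follows.

Now add to $X$, one after another, the sets $\{0,e\}$ for all terms $e$ of the second part. Each step lengthens the containing interval by $e$. It also gains at least $e$ elements, one above the largest element of each class modulo $e$. Hence the resulting set $Y$ misses at most $H$ integers of $[0,H+E]$, where $E$ is the sum of the second part, and
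\[ E\geq\max(62N^2,125L)\geq2H+L. \]
The third and fourth parts give another such set $Y'$. If $2H\leq z\leq2H+L$, at most $2H$ of the $z+1$ pairs $(x,z-x)$, $0\leq x\leq z$, lie outside $Y\times Y'$. Thus $[2H,2H+L]\subset Y+Y'$. It remains to multiply by $g$ and to note that $2Hg\leq\mu\Delta/4\leq\mu d/2$.
\end{proof}

\begin{Lemma}\label{end}
Let $n=48000L$, and let $V_1,\dots,V_n\subset[0,L]$ each contain $0$ and some other element. Put $X=V_1+\dots+V_n$ and $M=\max X$. There are $g,d\in[1,L]$ with $gL\leq M/6000$ such that:

(a) if $x\in X$ and $x+d\leq2M/3$, then $x+d\in X$;

(b) if $x=v_1+\dots+v_n\leq2M/3$ with all $v_i\in V_i\setminus\{0\}$, then $x-jg\in X$ for $0\leq j\leq L$.
\end{Lemma}

\begin{proof}
Let $e_i$ be the least positive and $M_i$ the largest element of $V_i$. Let $I$ consist of $12000L$ indices with the smallest $M_i$, so that $\sum_{i\notin I}M_i\geq3M/4$. Take $g,d,\mu$ from Lemma \ref{ap} applied to $(e_i)_{i\in I}$. Clearly $M\geq6000Lg$.

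Among any $g$ integers some nonempty subsum is divisible by $g$. Hence any finite sequence can be divided into blocks of at most $g$ terms, each with sum divisible by $g$, and a remainder of fewer than $g$ terms.

Let $Z\subset[n]$, $|Z|<g$. Divide the numbers $M_i$, $i\notin I\cup Z$, in this way. Add the block sums one by one to the progression that Lemma \ref{ap} provides for $I\setminus Z$. They are multiples of $g$ not exceeding $gL$, so no gap arises. Their total is at least $3M/4-2gL\geq2M/3$. Therefore
\begin{equation}\label{full}
\sum_{i\notin Z}V_i\ \text{ contains all multiples of $g$ in }[\mu d/2,\,2M/3].
\end{equation}

Given $x=v_1+\dots+v_n$ with $v_i\in V_i$, choose $Z$ with $|Z|<g$ so that $x'=\sum_{i\notin Z}v_i$ is divisible by $g$.

(a): If $v_i=0$ for some $i$ with $e_i=d$, replace this $v_i$ by $d$. Otherwise $x'\geq(\mu-g)d\geq3\mu d/4$. Then we represent $x'+d$ by \eqref{full} and keep the $v_i$ with $i\in Z$.

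(b): Now $v_i\geq e_i$ for all $i$. Hence $x'\geq3\mu d/4$, and also $x'\geq(6000L-g)g\geq3gL$. Together these give $x'\geq\mu d/2+gL$, so \eqref{full} applies to $x'-jg$. Again we keep the $v_i$ with $i\in Z$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{converse}]
Let $L=\lceil\sqrt p\,\rceil<p$ and suppose that $k>50000L$. A dilate of a splitting is a splitting. By Lemma \ref{flat} we may therefore regard all but $200L$ of the $U_i$ as sets of nonzero integers in $[-L,L]$.

It cannot happen that $2L$ of these sets have a positive element and $2L$ have a negative one. For then we could pick $L$ positive and $L$ negative elements from different sets. Starting from $0$, add a new positive element when the sum is at most $0$, and a new negative one otherwise. The sums stay in $[1-L,L]$, which has $L$ values of each kind, so a value is repeated before either supply fails. This gives $0\in S_J$ with $J\neq\emptyset$.

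After a change of sign we thus have a set $J\neq[k]$ of $48000L$ indices with $U_i\subset[1,L]$. Form $S_J$ and $T_J$ in the integers, and let $M=\max T_J$. Take $g$ from Lemma \ref{end} applied to the sets $U_i\cup\{0\}$, whose sum is $T_J$. Take $d$ from the same lemma applied to the reflected sets $\max U_i-(U_i\cup\{0\})$, whose sum is $M-T_J$. Put $t=gd$. Then $t\leq M/6$, and $p\nmid t$ because $g,d<p$.

Let $s\in S_J$. If $s\leq M/2$, part (b) gives $s-t\in T_J$. If $s>M/2$, then $g$ applications of part (a) give $M-s+t\in M-T_J$, and again $s-t\in T_J$. This contradicts \eqref{noshift}. Hence $k\leq50000L<10^5\sqrt p$.
\end{proof}

\section{Remarks}

Splittings are the only obstruction for an individual prime. Under the hypothesis, \emph{a prime $p$ belongs to some sum of $k$ infinite sets that differs finitely from $P^\pm$ if and only if there is a $k$-splitting modulo $p$.} Necessity is Lemma \ref{split}, and for $p\geq p_0$ sufficiency is contained in Theorem \ref{main}. For $p<p_0$, run the construction with
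\[ R=\{p\}\cup\{r\in P^\pm:|r|>p_0\}, \]
starting from $A_1=\dots=A_m=\{0\}$, $A_k=\{p\}$. Use the system $(U_i\cup\{0\})$ modulo $p$, the trivial system for the other $q\leq p_0$, and Lemma \ref{local}(b) with $t_0=p$ for $p_0<q\leq K_2$. For instance, $\{\pm1\},\{\pm2\},\{\pm4\},\{\pm8\}$ is a $4$-splitting modulo $17$, so a prime below $k^2+k-1$ can occur.

We have not removed the hypothesis from Theorem \ref{main}, and doing so would settle a case of Polignac's conjecture. As observed in \cite{R}, for $k=2$ the representations of $5$ and $-5$ share a term. One summand then has two elements at distance $10$, and so there are infinitely many pairs of primes at distance $10$. Unconditionally, Tao and Ziegler \cite{TZ} have found infinite increasing sequences with $a_i+b_j$ prime for all $i<j$.

No attempt was made to optimize the constant $10^{-10}$, and the true constant remains open. Assume the hypothesis, and let $y_k$ be the least prime $y$ for which $\{p\in P^\pm:|p|\geq y\}$ is a sum of $k$ infinite sets. Our theorems give $y_2=5$, $y_3=11$ and $k^2\ll y_k\leq(1+o(1))k^2$.

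\begin{K}
Is $y_k\sim k^2$?
\end{K}

\begin{thebibliography}{99}

\bibitem{B} P.-Y. Bienvenu, \emph{Metric decomposability theorems on sets of integers}, arXiv:2204.11773.

\bibitem{E} C. Elsholtz, \emph{The inverse Goldbach problem}, Mathematika \textbf{48} (2001), 151--158.

\bibitem{EH} P. Erd\H os and H. Heilbronn, \emph{On the addition of residue classes mod $p$}, Acta Arith. \textbf{9} (1964), 149--159.

\bibitem{G} A. Granville, \emph{A note on sums of primes}, Canad. Math. Bull. \textbf{33} (1990), 452--454.

\bibitem{Le} P. Leonetti, \emph{On the inverse Goldbach problem}, arXiv:2610.15758.

\bibitem{Lev} V. F. Lev, \emph{Consecutive integers in high-multiplicity sumsets}, Acta Math. Hungar. \textbf{129} (2010), 245--253.

\bibitem{NV} H. Nguyen and V. Vu, \emph{Classification theorems for sumsets modulo a prime}, arXiv:0811.1310.

\bibitem{O} OpenAI, \emph{The additive indecomposability of the primes}, preprint, September 2026, github.com/openai/math.

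\bibitem{R} I. Z. Ruzsa, \emph{Additive decomposition of signed primes}, Acta Arith. \textbf{209} (2023), 129--134.

\bibitem{SV} E. Szemer\'edi and V. Vu, \emph{Long arithmetic progressions in sumsets: thresholds and bounds}, J. Amer. Math. Soc. \textbf{19} (2006), 119--169.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{TZ} T. Tao and T. Ziegler, \emph{Infinite partial sumsets in the primes}, arXiv:2301.10303.

\end{thebibliography}

\end{document}
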